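# Splitting treewidth, and linear bounds for excluded disjoint unions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a planar graph $H$, let $f(H)$ be the largest treewidth of a graph with no $H$ minor. We settle a conjecture and a question of Gollin, Hendrey, Oum, and Reed about when $f(H)$ is linear in $|V(H)|$.

The conjecture is true: the vertices of every graph of positive treewidth $k$ can be divided into two sets, each inducing treewidth at least $\lfloor k/441\rfloor$. More generally, treewidth $400h^2r$ forces $h$ vertex-disjoint subgraphs of treewidth at least $r$. Consequently, $f$ is subadditive, up to a constant factor, on disjoint unions of boundedly many graphs.

The question, whether having $O(n/\log n)$ vertex-disjoint cycles is enough for an $n$-vertex planar graph to have $f(H)=O(n)$, has a negative answer. We prove a lower bound on $f(H)$ in terms of the entropy of the distribution of cycle rank in $H$. It shows that no unbounded restriction on the number of vertex-disjoint cycles is enough.

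## 1 Introduction

A *tree decomposition* of a graph $G$ assigns a *bag* $B_t\subseteq V(G)$ to each node $t$ of a tree. Both ends of each edge must lie in a common bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The *treewidth* $\operatorname{tw}(G)$ is the least $k$ such that $G$ has a tree decomposition with all bags of size at most $k+1$.

Robertson and Seymour [16] proved that excluding a planar graph $H$ as a minor bounds the treewidth. Let $f(H)$ be the least non-negative integer that serves as such a bound. For $n$-vertex $H$, Chuzhoy and Tan [6] showed that $f(H)=O(n^9\operatorname{polylog}n)$, and a recent preprint of Hajiaghayi [10] lowers the exponent to $6$. The graph $K_{n-1}$ shows that $f(H)\ge n-2$.

This lower bound has the right order for forests [1], cycles [7], the graphs $K_{2,t}$ [2], apex forests and wheels [9, 13, 14], and subdivisions of any fixed planar graph [9]. It does not always have the right order. Sparse random graphs give $f(H)=\Omega(h\log h)$ whenever $H$ has $h$ vertex-disjoint cycles [3, 17]. When $H$ is a disjoint union of $h$ cycles, Joret and Micek [12], improving on [9, 11], showed that $f(H)=\Theta(n+h\log h)$.

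Gollin, Hendrey, Oum, and Reed [9] set out to understand for which $H$ the value $f(H)$ is linear. They asked whether having too many disjoint cycles is the only obstruction [9, Question 7.1]. They also asked whether taking the disjoint union of two graphs costs only a constant factor. For this they conjectured that every graph splits into two induced subgraphs, each keeping a constant fraction of its treewidth [9, Conjecture 7.2]. We resolve these problems.

Our main theorem says that a subgraph of prescribed treewidth can be removed at small cost.

**Theorem 1.1.** *Let $r$ be a positive integer and let $G$ be a graph of treewidth $k\ge 441r$. Then $G$ has a subgraph $J$ such that*
$$\operatorname{tw}(J)\ge r\qquad\text{and}\qquad \operatorname{tw}(G-V(J))\ge k-20\sqrt{kr}.$$

Repeated application gives any number of subgraphs.

**Theorem 1.2.** *Let $r_1\ge\dots\ge r_h$ be positive integers. If*
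$$\sqrt{\operatorname{tw}(G)}\ \ge\ \sqrt{r_1}+20\left(\sqrt{r_2}+\dots+\sqrt{r_h}\right),$$
*then $G$ has vertex-disjoint subgraphs $J_1,\dots,J_h$ with $\operatorname{tw}(J_i)\ge r_i$ for each $i$. In particular, treewidth at least $400h^2r$ forces $h$ vertex-disjoint subgraphs of treewidth at least $r$.*

The case $h=2$ proves the conjecture.

**Corollary 1.3.** *The vertex set of every graph of treewidth $k\ge1$ can be partitioned into two sets, each inducing a subgraph of treewidth at least $\lfloor k/441\rfloor$.*

Decompositions of this kind were introduced by Chekuri and Chuzhoy [4]. They found $h$ disjoint subgraphs of treewidth at least $r$ in a graph of treewidth $k$ whenever $hr^2$ or $h^3r$ is at most $k/\operatorname{polylog}k$. Cames van Batenburg, Huynh, Joret, and Raymond [3] showed that treewidth $s(r)\,h\log(h+1)$ suffices for some function $s$, but their proof does not give a polynomial $s$. Chuzhoy [5] proved a splitting theorem with constant loss for well-linked sets in graphs of bounded degree. It reaches general graphs through a degree reduction that loses a polylogarithmic factor.

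Any loss that grows with $k$ is too much for Corollary 1.3. Theorem 1.2 has no such loss, needs no degree assumption, and lowers the exponent of $h$ in [4] from $3$ to $2$.

For excluded minors we obtain the following.

**Corollary 1.4.** *If $H$ is the disjoint union of planar graphs $H_1,\dots,H_h$, then*
$$f(H)<400\Big(\sum_{i=1}^h\sqrt{f(H_i)+1}\Big)^2\le 400h\sum_{i=1}^h\big(f(H_i)+1\big).$$

Thus a linear bound on $f$ survives disjoint unions of boundedly many graphs. For example, $f(H)=O(hn)$ if $H$ has $n$ vertices and is a disjoint union of $h$ apex forests and wheels. We also get an Erdős–Pósa theorem whose bound is linear in $f(H)$.

**Corollary 1.5.** *Let $H$ be a connected planar graph and $h$ a positive integer. Every graph has either $h$ vertex-disjoint subgraphs with an $H$ minor, or a set of at most $3200h^2(f(H)+1)$ vertices whose deletion leaves no $H$ minor.*

Our last theorem identifies a further obstruction to linearity. The *cycle rank* of a connected graph $J$ is $|E(J)|-|V(J)|+1$.

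**Theorem 1.6.** *Suppose that a planar graph $H$ has vertex-disjoint connected subgraphs of positive cycle ranks $\beta_1,\dots,\beta_h$, and let $\beta:=\beta_1+\dots+\beta_h$. Then*
$$f(H)\ \ge\ \frac1{2000}\sum_{i=1}^h\beta_i\ln\frac{e\beta}{\beta_i}.$$

Taking every $\beta_i=1$ recovers the bound $\Omega(h\log h)$. Larger ranks give more.

**Corollary 1.7.** *Let $t\ge2$ and let $H$ be the disjoint union of $h$ copies of $K_{2,t}$. Then*
$$\tfrac1{2000}\,h(t-1)\ln(eh)\ \le\ f(H)\ <\ 800h^2t.$$

The upper bound improves the bound $O(h^2t^2)$ of Raymond and Thilikos [15].

This graph $H$ has $n=h(t+2)$ vertices and at most $h$ vertex-disjoint cycles. By Corollary 1.7, $f$ is linear on a family of such graphs exactly when $h$ is bounded. In particular, taking $t=h$ gives planar graphs with fewer than $\sqrt n$ vertex-disjoint cycles and $f(H)=\Omega(n\log n)$. So the answer to [9, Question 7.1] is no.

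These results do not determine the order of $f(H)$ for every planar $H$. We also do not know the best dependence on $h$ in Theorem 1.2; we show that it lies between $h\log h$ and $h^2$.

Section 2 collects three elementary lemmas. Section 3 proves Theorems 1.1 and 1.2, and Section 4 derives Corollaries 1.4 and 1.5. Section 5 proves Theorem 1.6 and Corollary 1.7. Section 6 lists open problems.

## 2 Preliminaries

Graphs are finite and simple. We use freely that treewidth does not increase on taking subgraphs, and that deleting a vertex lowers it by at most one.

Fix a graph $G$. For $X\subseteq E(G)$, let $V(X)$ be the set of ends of edges in $X$, and let $G_X:=(V(X),X)$. The *boundary* of $X$ is
$$\partial X:=V(X)\cap V(E(G)\setminus X).$$
Boundaries are always taken in $G$.

Suppose that $X$ is the disjoint union of $Y$ and $Y'$, and put $S:=V(Y)\cap V(Y')$. Then $\partial Y\cap\partial Y'=S$ and $\partial Y\cup\partial Y'=\partial X\cup S$. Hence
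$$|\partial X|+|S|\ \le\ |\partial Y|+|\partial Y'|\ \le\ |\partial X|+2|S|. \tag{1}$$

A real function $\mu$ on sets of edges is *subadditive* if $\mu(\emptyset)=0$ and $\mu(Y\cup Y')\le\mu(Y)+\mu(Y')$ for all disjoint $Y,Y'$. By (1), the function $Y\mapsto|\partial Y|$ is subadditive.

**Lemma 2.1.** *Let $X\subseteq E(G)$ and let $s$ be an integer with $\operatorname{tw}(G_X)<s$. Let $\mu$ be subadditive and let $a>0$. Suppose that $\mu(X)>a$ and that $\mu(\{e\})\le2a$ for every $e\in X$. Then there is $Y\subseteq X$ with*
$$a<\mu(Y)\le2a\qquad\text{and}\qquad|V(Y)\cap V(X\setminus Y)|\le s.$$

*Proof.* Take a tree decomposition of $G_X$ with bags of size at most $s$. By duplicating bags, we may assume that the tree is rooted, that each node has at most two children, and that each edge of $X$ is assigned to its own leaf, whose bag contains both its ends.

For a node $t$, let $Y_t$ be the set of edges assigned to leaves of the subtree rooted at $t$. Then $V(Y_t)\cap V(X\setminus Y_t)\subseteq B_t$. Choose $t$ furthest from the root with $\mu(Y_t)>a$. Either $Y_t$ is a single edge, or it is a disjoint union of at most two sets on which $\mu$ is at most $a$. In both cases $\mu(Y_t)\le 2a$. ∎

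**Lemma 2.2.** *Let $\mathcal P$ be a partition of a non-empty set $X\subseteq E(G)$, and let $Z:=\bigcup_{F\in\mathcal P}\partial F$. Then*
$$\operatorname{tw}(G)\le|Z|+\max\Big\{\operatorname{tw}(G-V(X)),\ \max_{F\in\mathcal P}\operatorname{tw}(G_F)\Big\}.$$

*Proof.* If $F\in\mathcal P$ and $v\in V(F)\setminus Z$, then every edge at $v$ belongs to $F$. So each component of $G-Z$ is a subgraph of some $G_F$ or of $G-V(X)$. ∎

The last lemma is the usual balanced separator argument.

**Lemma 2.3.** *Let $\nu$ assign non-negative numbers to the subgraphs of $G$, with $\nu(C)+\nu(C')\le\nu(G)$ whenever $C$ and $C'$ are vertex-disjoint. Then every tree decomposition of $G$ has a bag $B$ such that each component $C$ of $G-B$ satisfies $\nu(C)\le\nu(G)/2$.*

*Proof.* Suppose that, for every node $t$, some component $C_t$ of $G-B_t$ has $\nu(C_t)>\nu(G)/2$. The bags meeting $C_t$ all lie in one branch of the tree at $t$. Point from $t$ to its neighbour in that branch. A tree has more nodes than edges, so two nodes $t,t'$ point to each other. Then $C_t$ and $C_{t'}$ are vertex-disjoint, a contradiction. ∎

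## 3 Splitting a Graph of Large Treewidth

We divide a suitable part of $G$ into pieces of small treewidth and small boundary, making the total size of the boundaries as small as possible. There will be few pieces, so two of them share many vertices. Their union must have large treewidth, since otherwise it could be divided again more cheaply.

The idea of minimizing the total boundary of a clustering, and improving it whenever a union of clusters is poorly connected, comes from the contracted graphs of Chekuri and Chuzhoy [4]. Two changes remove the logarithmic losses. We partition edges and count boundary vertices, so no degree reduction is needed. We also ask the pieces to have small treewidth rather than to be well-linked, so no well-linked decomposition is needed.

**Theorem 1.1.** *Let $r$ be a positive integer and let $G$ be a graph of treewidth $k\ge 441r$. Then $G$ has a subgraph $J$ such that $\operatorname{tw}(J)\ge r$ and $\operatorname{tw}(G-V(J))\ge k-20\sqrt{kr}$.*

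*Proof.* If $r=1$, let $J$ be a single edge. So assume that $r\ge2$, and put $R:=10\sqrt{kr}$. Since $\sqrt k\ge21\sqrt r$, we have
$$2\le R<k/2\qquad\text{and}\qquad k-2R=\sqrt k\,\big(\sqrt k-20\sqrt r\big)\ge21r.$$

Call a non-empty set $F\subseteq E(G)$ *small* if $|\partial F|\le R$ and $\operatorname{tw}(G_F)<r$. Every single edge is small.

Suppose that $F$ and $F'$ are disjoint small sets and that $J:=G_{F\cup F'}$ has treewidth at least $r$. Lemma 2.2 gives
$$k\le2R+\max\{\operatorname{tw}(G-V(J)),\,r-1\}.$$
As $k-2R>r-1$, it follows that $\operatorname{tw}(G-V(J))\ge k-2R$, and we are done. We therefore assume, for a contradiction, that
$$\operatorname{tw}(G_{F\cup F'})<r\quad\text{for all disjoint small sets }F,F'. \tag{2}$$

A *division* of $X\subseteq E(G)$ is a partition $\mathcal P$ of $X$ into small sets. Its *weight* is $\sum_{F\in\mathcal P}|\partial F|$. Let $\omega(X)$ be the least weight of a division of $X$. Then $\omega$ is subadditive, and $\omega(\{e\})\le2$ for every edge $e$.

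**Claim 1.** *There is $X\subseteq E(G)$ with $|\partial X|\le k+1$ and $\frac32(k+1)<\omega(X)\le3(k+1)$.*

*Proof.* Take a division of $E(G)$ of least weight, and let $Z$ be the union of the boundaries of its parts. Lemma 2.2 gives $k\le|Z|+r-1$. Every vertex of $Z$ lies in the boundary of at least two parts, so
$$\omega(E(G))\ge2|Z|\ge2(k-r+1)>\tfrac32(k+1).$$
Now apply Lemma 2.1 to $E(G)$, with $\mu=\omega$, $s=k+1$, and $a=\frac32(k+1)$. ∎

Fix such an $X$ and put $W:=\omega(X)$. Among the divisions of $X$ of weight $W$, choose one, $\mathcal P$, with the fewest parts. Let $m:=|\mathcal P|$.

**Claim 2.** *$m\le 2W/R+1$.*

*Proof.* Suppose that two parts both have boundary of size at most $R/2$. By (1) and (2), their union is small, and merging them does not increase the weight. This contradicts the choice of $\mathcal P$. So at least $m-1$ parts have boundary larger than $R/2$, which gives $(m-1)R/2\le W$. ∎

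**Claim 3.** *$|\partial F\cap\partial F'|\le4r$ for all distinct $F,F'\in\mathcal P$.*

*Proof.* Suppose not, and let $U:=F\cup F'$. By (1),
$$|\partial U|<|\partial F|+|\partial F'|-4r\le2R-4r. \tag{3}$$
By (2), $\operatorname{tw}(G_U)<r$. So every non-empty subset of $U$ with boundary of size at most $R$ is small.

Consider any $U'\subseteq U$ with $|\partial U'|>R$. Apply Lemma 2.1 to $U'$, with $\mu(Y)=|\partial Y|$, $s=r$, and $a=R/2$. Together with (1), this gives a small set $Y\subsetneq U'$ such that
$$|\partial Y|>R/2\qquad\text{and}\qquad|\partial Y|+|\partial(U'\setminus Y)|\le|\partial U'|+2r.$$
Thus cutting off $Y$ raises the total boundary size by at most $2r$, and the remainder satisfies
$$|\partial(U'\setminus Y)|<|\partial U'|+2r-R/2.$$

Starting from $U$, cut off small sets in this way as long as the remainder has boundary larger than $R$. At most two cuts are made, since by (3) the remainder after two cuts has boundary smaller than
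$$(2R-4r)+2(2r-R/2)=R.$$
We obtain a division of $U$ of weight at most $|\partial U|+4r$. By (3), this is less than $|\partial F|+|\partial F'|$. Replacing $F$ and $F'$ by this division lowers the weight of $\mathcal P$, a contradiction. ∎

We finish by estimating
$$\Sigma:=\sum_{\{F,F'\}\subseteq\mathcal P,\ F\ne F'}|\partial F\cap\partial F'|$$
in two ways. We have $R/(2W)<1/6$ and $R^2=100kr$. So Claims 2 and 3 give
$$\Sigma\le2r\,m(m-1)\le\frac{8rW^2}{R^2}\Big(1+\frac R{2W}\Big)\le\frac{7W^2}{75k}.$$

For a vertex $v$, let $d(v)$ be the number of parts whose boundary contains $v$, so that $\sum_vd(v)=W$. If $d(v)=1$, then $v\in\partial X$. If $d(v)\ge2$, then $\binom{d(v)}2\ge d(v)/2$. Therefore
$$\Sigma=\sum_v\binom{d(v)}2\ge\frac{W-(k+1)}2\ge\frac{W^2}{9(k+1)}.$$
The last inequality holds because $x:=W/(k+1)$ lies in $[\frac32,3]$, and
$$\frac{x-1}2-\frac{x^2}9=\frac{(2x-3)(3-x)}{18}\ge0.$$

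The two estimates give $75k\le63(k+1)$, which is false for $k\ge441$. ∎

*Proof of Theorem 1.2.* We use induction on $h$, the case $h=1$ being trivial. Let $h\ge2$ and $k:=\operatorname{tw}(G)$. Then $\sqrt k\ge\sqrt{r_1}+20\sqrt{r_h}\ge21\sqrt{r_h}$. So Theorem 1.1 gives a subgraph $J_h$ of treewidth at least $r_h$ with
$$\operatorname{tw}(G-V(J_h))\ge\sqrt k\,\big(\sqrt k-20\sqrt{r_h}\big)\ge\big(\sqrt k-20\sqrt{r_h}\big)^2.$$
Apply the induction hypothesis to $G-V(J_h)$ and $r_1,\dots,r_{h-1}$. ∎

*Proof of Corollary 1.3.* Let $G$ have treewidth $k\ge1$, and put $r:=\lfloor k/441\rfloor$. If $r=0$, any partition into two non-empty sets works. Otherwise apply Theorem 1.2 with $h=2$ and $r_1=r_2=r$, and take $V(J_1)$ and its complement. ∎

## 4 Excluding a Disjoint Union

*Proof of Corollary 1.4.* Let $r_i:=f(H_i)+1$. By Theorem 1.2, a graph of treewidth at least $400(\sum_i\sqrt{r_i})^2$ has vertex-disjoint subgraphs $J_i$ of treewidth at least $r_i$. Each $J_i$ has an $H_i$ minor, so the graph has an $H$ minor. This proves the first inequality. The second is the Cauchy–Schwarz inequality. ∎

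To pass from a treewidth bound to an Erdős–Pósa bound, we use the divide-and-conquer argument of Fomin, Saurabh, and Thilikos [8], as was also done in [4].

*Proof of Corollary 1.5.* Let $r:=f(H)+1$, and let $\nu(G)$ be the largest number of vertex-disjoint subgraphs of $G$ with an $H$ minor. We prove by induction on $p:=\nu(G)$ that all $H$ minors can be destroyed by deleting at most $3200p^2r$ vertices. This is trivial for $p=0$.

Let $p\ge1$. By Theorem 1.2,
$$\operatorname{tw}(G)<400(p+1)^2r\le1600p^2r.$$
By Lemma 2.3, there is a set $B$ of at most $1600p^2r$ vertices such that $\nu(C)\le p/2$ for each component $C$ of $G-B$. Since $\sum_C\nu(C)\le p$, we have $\sum_C\nu(C)^2\le p^2/2$.

Delete $B$, and apply the induction hypothesis in each component. As $H$ is connected, no $H$ minor remains. The number of deleted vertices is at most
$$1600p^2r+3200r\cdot p^2/2=3200p^2r.\qquad∎$$

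## 5 Excluding Graphs with Few Disjoint Cycles

The lower bound of Robertson, Seymour, and Thomas [17] uses a sparse random graph in which every cycle is long. We use the same kind of graph, with a standard first-moment count, but keep track of cycle rank. A subgraph must pay a logarithmic number of vertices for each independent cycle, even when all these cycles intersect.

**Lemma 5.1.** *For every integer $N\ge20$, there is a graph $G$ with at most $N$ vertices and $\operatorname{tw}(G)>N/8-1$ in which every connected subgraph of cycle rank $b\ge1$ has more than $\frac b{61}\ln\frac{eN}b$ vertices.*

*Proof.* Let $G_0$ be a random graph on $N$ vertices, each edge being present independently with probability $p:=20/N$.

Suppose that $\operatorname{tw}(G_0)+1\le N/4$. Apply Lemma 2.3, with $\nu$ counting vertices. We can delete at most $N/4$ vertices so that each remaining component has at most $N/2$ vertices. Some union of these components then has between $N/4$ and $N/2$ vertices. Hence there are two disjoint sets of at least $N/4$ vertices with no edge between them. The probability of this is at most
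$$3^N(1-p)^{N^2/16}\le3^Ne^{-5N/4}<\tfrac12.$$

For $1\le s\le N$, put $L_s:=\ln(eN/s)$ and $b_s:=\lceil60s/L_s\rceil$. Call a set of $s$ vertices *bad* if it induces a connected subgraph of $G_0$ of cycle rank at least $b_s$. A bad set spans a tree and $b_s$ further edges. By Cayley's formula, the expected number of bad sets of size $s$ is at most
$$\binom Ns s^{s-2}\binom{\binom s2}{b_s}p^{s-1+b_s}\ \le\ \frac{N(20e)^s}{20s^2}\Big(\frac{10e\,s^2}{b_sN}\Big)^{b_s}.$$
We have $s/b_s\le L_s/60$ and $s/N=e^{1-L_s}$. Also $xe^{-x/2}\le2/e$ for all $x$. So
$$\frac{10e\,s^2}{b_sN}\le\frac{e^2}6L_se^{-L_s}\le e^{-L_s/2}.$$
Since $b_sL_s\ge60s$ and $20e<e^4$, the expected number of bad sets of size $s$ is at most $Ne^{-26s}/(20s^2)$.

Summing over $s$, the expected number of vertices in bad sets is less than $N/100$. By Markov's inequality, this number exceeds $N/8$ with probability less than $1/2$.

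We can therefore fix $G_0$ with $\operatorname{tw}(G_0)>N/4-1$ and with at most $N/8$ vertices in bad sets. Delete those vertices to obtain $G$. Then $\operatorname{tw}(G)>N/8-1$.

A connected subgraph of $G$ with $s$ vertices and cycle rank $b\ge1$ satisfies $b\le b_s-1<60s/L_s$. Consequently
$$\ln\frac{eN}b=L_s+\ln\frac sb<\frac{60s}b+\frac sb=\frac{61s}b.\qquad∎$$

**Theorem 1.6.** *Suppose that a planar graph $H$ has vertex-disjoint connected subgraphs of positive cycle ranks $\beta_1,\dots,\beta_h$, with sum $\beta$. Then $f(H)\ge\frac1{2000}\sum_{i}\beta_i\ln(e\beta/\beta_i)$.*

*Proof.* Let $\Phi:=\sum_i\beta_i\ln(e\beta/\beta_i)$, let $N:=\lfloor\Phi/61\rfloor$, and let $n:=|V(H)|$. As $H$ has a cycle, $n\ge3$, and so $f(H)\ge n-2\ge n/3\ge1$. As $H$ is planar, $\beta\le2n$.

If $N<20$, then $\Phi<1220\le1220f(H)$. If $N<\beta$, then $\Phi<61\beta\le122n\le366f(H)$. So we may assume that $N\ge\max\{20,\beta\}$.

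Let $G$ be given by Lemma 5.1, and suppose that $G$ has an $H$ minor. Choose a spanning tree in each branch set, and one edge of $G$ for each edge of $H$. The given subgraphs of $H$ then correspond to vertex-disjoint connected subgraphs of $G$ with the same cycle ranks $\beta_1,\dots,\beta_h$. Counting their vertices gives
$$N>\frac1{61}\sum_{i=1}^h\beta_i\ln\frac{eN}{\beta_i}\ge\frac\Phi{61},$$
a contradiction. Thus $G$ has no $H$ minor, and
$$f(H)>N/8-1\ge N/16\ge\Phi/2000.\qquad∎$$

*Proof of Corollary 1.7.* The graph $K_{2,t}$ has cycle rank $t-1$, so the lower bound follows from Theorem 1.6. The upper bound follows from Corollary 1.4 and the bound $f(K_{2,t})\le2t-2$ of Bodlaender, van Leeuwen, Tan, and Thilikos [2]. ∎

We record three further consequences.

First, the counterexamples can be outerplanar. The fan obtained by joining a new vertex to every vertex of a $t$-vertex path has cycle rank $t-1$ and no two vertex-disjoint cycles. It can replace $K_{2,t}$ in the lower bound.

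Second, Gollin, Hendrey, Oum, and Reed [9, Theorem 1.2] answered their question positively when the non-tree components of $H$ have bounded size. No unbounded size restriction would do. Let $t=t(n)$ tend to infinity arbitrarily slowly, with $t+2\le\ln n$. Take $\lfloor n/\ln n\rfloor$ copies of $K_{2,t}$ and add isolated vertices to reach $n$ vertices. Theorem 1.6 gives $f(H)=\Omega(tn)$.

Third, treewidth $\Omega(hr\log h)$ is needed to force $h$ vertex-disjoint subgraphs of treewidth at least $r\ge2$. Such a subgraph has at least $r$ vertices and contains a connected subgraph of cycle rank $r-1$. So if the graph of Lemma 5.1 has $h$ of them, then $N\ge hr$ and
$$N>\frac{h(r-1)}{61}\ln\frac{eN}{r-1}\ge\frac{h(r-1)}{61}\ln(eh).$$

## 6 Open problems

Let $\Phi(H)$ be the maximum of $\sum_i\beta_i\ln(e\beta/\beta_i)$ over all families of subgraphs as in Theorem 1.6, with $\Phi(H)=0$ for a forest. Theorem 1.6 suggests replacing the number of disjoint cycles by this parameter.

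**Question 6.1.** Is $f(H)=O(|V(H)|+\Phi(H))$ for all planar graphs $H$?

A positive answer would determine $f$ up to a constant factor. If $H$ has $n$ vertices and at most $h$ vertex-disjoint cycles, where $h\ge1$, then $\Phi(H)\le2n\ln(eh)$. The following is therefore a special case. It is the only version of [9, Question 7.1] in terms of disjoint cycles alone that Corollary 1.7 leaves possible.

**Question 6.2.** Is $f(H)=O(|V(H)|)$ for planar graphs with a bounded number of vertex-disjoint cycles? In particular, is this true when $H$ is obtained from a path by adding two vertices adjacent to all of its vertices?

Finally, we would like to know whether the lower bound at the end of Section 5 is the truth.

**Question 6.3.** Is there an absolute constant $c$ such that treewidth $c\,hr\log(h+1)$ forces $h$ vertex-disjoint subgraphs of treewidth at least $r$?

This order of magnitude is correct for fixed $r$ by [3], and for fixed $h$ by Theorem 1.2.
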